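\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\title{Kakutani equivalence, quantitative orbit equivalence and the $\log\log$ threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

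\begin{document}
\maketitle

\begin{abstract}
We show that even Kakutani equivalence implies no integrability condition on orbit cocycles. For every $\varphi$ tending to infinity, every even Kakutani class contains continuum many transformations, no two of which are $\varphi$-integrably orbit equivalent. This gives a negative answer to the $\varphi$-integrable part of a question of Correia.

We then find the exact rate of convergence which restores the implication for $\mathrm L^p$ cocycles. Let $\mu(A)=\mu(B)$, and let the ergodic averages of $\one_A-\one_B$ have $\mathrm L^1$ norm at most $\varepsilon(n)$. If $\sum_i\varepsilon(2^{2^i})$ converges, the maps induced on $A$ and $B$ are $\mathrm L^p$ orbit equivalent for all $p<1$. If it diverges, they may fail to be $\mathrm L^p$ orbit equivalent for every $p>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a \emph{system} is an ergodic measure-preserving bijection of a standard atomless probability space. By Dye's theorem \cite{Dye}, any two systems $R$ and $S$ can be realized on one space $(X,\mu)$ with the same orbits. Such a realization is an \emph{orbit equivalence}, and its \emph{cocycles} are defined by $Rx=S^{c_R(x)}x$ and $Sx=R^{c_S(x)}x$.

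Call \emph{gauge} a non-decreasing map $\varphi\colon\R_+\to\R_+$ tending to infinity. Following \cite{DKLMT}, the systems are \emph{$\varphi$-integrably orbit equivalent} if one can arrange that $\varphi(|c_R|)$ and $\varphi(|c_S|)$ are integrable. For $\varphi(t)=t^p$ one speaks of \emph{$\mathrm L^p$ orbit equivalence}.

Belinskaya \cite{Bel} proved that $\mathrm L^1$ orbit equivalence is flip-conjugacy. Kerr and Li \cite{KL} proved that entropy is preserved by Shannon orbit equivalence, which holds as soon as the cocycles are $\log$-integrable \cite{CJLMT}. Between these two theorems, a series of works has found a great deal of flexibility. Kerr and Li showed that all odometers are Shannon orbit equivalent to the universal one. Correia \cite{Cor1} reached many rank-one systems, with gauges $o(t^{1/3})$. Naryshkin and Petrakos \cite{NP} connected any two odometers for every sublinear gauge, and Correia and Petrakos \cite{CP} did so for any two rank-one systems. None of these works finds an obstruction for sublinear gauges other than entropy.

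\paragraph{Even Kakutani equivalence.}
Write $T_A$ for the first return map of $T$ to $A$, with the normalized measure. Two systems are \emph{evenly Kakutani equivalent} if they induce conjugate systems on sets of equal measure. This classical relation also preserves entropy. All rank-one systems lie in one of its classes, that of the loosely Bernoulli systems of zero entropy \cite{Fel,Kat,ORW}. It is therefore a natural candidate to explain the flexibility results above.

\begin{question*}[Correia {\cite[Question~1.4]{Cor1}}]
Are evenly Kakutani equivalent systems always Shannon orbit equivalent, or always $\varphi$-integrably orbit equivalent for some fixed $\varphi$?
\end{question*}

The opposite implication fails for $\mathrm L^p$ orbit equivalence with $p<1/2$ \cite{Cor2}. We answer the question for $\varphi$-integrable orbit equivalence. The implication fails for every gauge, however slow, and in every Kakutani class.

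\begin{theoremletter}\label{thA}
Let $\varphi$ be a gauge, $T$ a system and $\mathcal R$ a countable family of systems. There are continuum many systems, all evenly Kakutani equivalent to $T$, such that no two of them are $\varphi$-integrably orbit equivalent and none of them is $\varphi$-integrably orbit equivalent to a member of $\mathcal R$. The same holds for the equivalence relation generated by $\varphi$-integrable orbit equivalence.
\end{theoremletter}

In particular, the theorem of Correia and Petrakos has no extension to the Kakutani class of the rank-one systems, even at the cost of lowering the gauge.

\begin{corollaryletter}\label{corB}
For every gauge $\varphi$, some loosely Bernoulli system of zero entropy is not $\varphi$-integrably orbit equivalent to any rank-one system. For every $h\in(0,+\infty]$, some loosely Bernoulli system of entropy $h$ is not $\varphi$-integrably orbit equivalent to the Bernoulli shift of entropy $h$.
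\end{corollaryletter}

\paragraph{The $\log\log$ threshold.}
Two evenly Kakutani equivalent systems are towers over a common base, with roof functions $r$ and $r'$ of equal integral. Using the tower with roof $\max(r,r')$, we can write them as $T_A$ and $T_B$ with $\mu(A)=\mu(B)$. The ergodic theorem says that
\[
\varepsilon_{A,B}(n):=\Big\|\frac1n\sum_{i=0}^{n-1}(\one_A-\one_B)\circ T^i\Big\|_1
\]
tends to $0$, but gives no rate. An extremely slow rate is enough to reverse the answer.

\begin{theoremletter}\label{thC}
Let $T$ be a system and $\mu(A)=\mu(B)>0$. If $\sum_i\varepsilon_{A,B}(2^{2^i})<+\infty$, then there is an orbit equivalence between $T_A$ and $T_B$ whose cocycles are in $\mathrm L^p$ for every $p<1$.
\end{theoremletter}

By Belinskaya's theorem, $p=1$ cannot be reached in general. The condition on the rate cannot be weakened either, even if we only ask for some $p>0$. Logarithms are in base $2$.

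\begin{theoremletter}\label{thD}
Let $\varepsilon\colon[4,+\infty)\to\R_+$ be non-increasing, with $\varepsilon(t)\ge1/\log t$ and $\sum_i\varepsilon(2^{2^i})=+\infty$. The dyadic odometer $Z$ has subsets $A$ and $B$ of equal positive measure such that:
\begin{enumerate}
\item $\varepsilon_{A,B}(n)=O(\varepsilon(n))$;
\item $Z_B$ is an odometer;
\item there is no $p>0$ for which $Z_A$ is $\mathrm L^p$ orbit equivalent to an odometer, or to any other rank-one system.
\end{enumerate}
\end{theoremletter}

Adding $1/\log t$ to a rate does not affect the convergence of the series, so the lower bound on $\varepsilon$ is only a normalization. For example, the rate $(\log\log n)^{-a}$ guarantees $\mathrm L^p$ orbit equivalence for all $p<1$ when $a>1$, and for no $p>0$ when $a\le1$.

\paragraph{The strategy.}
Our obstruction comes from Vershik's theory of decreasing sequences of $\sigma$-algebras \cite{Ver}. Two independent points move along their $R$-orbits by uniformly distributed jumps of smaller and smaller range, and we try to couple the jumps so that the points end up close to each other. This is a version of the I-cosiness criterion for standardness \cite{ES}. By the ergodic theorem it can always be done when the ranges are sparse enough, as in Vershik's lacunary isomorphism theorem. On the other hand, a bound on the cocycles forces the jumps to respect the block structure of $S$, and we build $S$ so that no coupling respecting this structure succeeds.

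Inducing changes the weights of the blocks. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} discovered that an equivalent change of measure can destroy standardness, because small biases accumulate over many steps (see also \cite{Sch}). The biases used for Theorem~\ref{thA} are a variant of their construction, and we prove what we need about them. Theorem~\ref{thD} uses another mechanism, in which one small difference of length between two words causes a loss at every scale.

Links between standardness and restricted orbit equivalence go back to Vershik; see also \cite{KR}. The proof of Theorem~\ref{thC} shares with \cite{NP,CP} the principle that moving a whole interval costs only its two endpoints.

\paragraph{Further comments.}
We do not treat the Shannon part of the question. The systems in Theorem~\ref{thA} have to depend on $\varphi$, since any orbit equivalence is $\varphi$-integrable for some gauge. Theorems~\ref{thC} and~\ref{thD} characterize the rates that are sufficient for all pairs; a particular pair may be $\mathrm L^p$ orbit equivalent for other reasons. The result of \cite{CP} is used only to pass from odometers to rank-one systems in Corollary~\ref{corB} and Theorem~\ref{thD}.

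\paragraph{Outline of the paper.}
Section~\ref{prelim} contains preliminaries, and Section~\ref{obstruction} sets up the obstruction. Theorem~\ref{thA} and Corollary~\ref{corB} are proved in Section~\ref{secA}. Section~\ref{secC}, which is independent of the obstruction, proves Theorem~\ref{thC}. Theorem~\ref{thD} is proved in Section~\ref{secD}.

\section{Preliminaries}\label{prelim}

\paragraph{Intervals and odometers.}
Null sets are ignored. We use two standard facts. For every $n\ge1$, the orbits of a system can be measurably cut into intervals of lengths in $[n,2n]$. When the orbits are measurably cut into finite intervals, replacing a function by its average on each interval preserves its integral.

The dyadic odometer is $Z\colon z\mapsto z+1$ on the $2$-adic integers $\Z_2$, with Haar measure $m$. If $h$ is a power of $2$, then $\lfloor z/h\rfloor$ is obtained from $z$ by erasing its first $\log h$ digits. The level sets of $z\mapsto\lfloor z/h\rfloor$ are orbit intervals of length $h$, which we call \emph{$h$-segments}. In an extension of $Z$, we use the same notation for the lifts of segments, sets and functions.

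\paragraph{Tails of cocycles.}
Only the behaviour of a gauge at infinity matters, so we assume $\varphi(1)\ge1$. The \emph{tail} of an orbit equivalence is
\[
\tau(t):=\mu(|c_R|>t)+\mu(|c_S|>t).
\]
Two systems are \emph{$\varphi$-close} if they admit an orbit equivalence with $\tau=O(1/\varphi)$. By Markov's inequality, $\varphi$-integrably orbit equivalent systems are $\varphi$-close.

\begin{lemma}\label{chains}
For every gauge $\varphi$ there is a gauge $\psi$ such that two systems joined by a finite chain of $\varphi$-integrable orbit equivalences are $\psi$-close. If $\varphi$ is a power, they are also $t^p$-close for some $p>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{chains}]
Compose two orbit equivalences whose tails are at most $\sigma=O(1/\varphi)$. Outside a set of measure $\sigma(s)+2s\sigma(t)$, one step of the first system consists of at most $s$ steps of the second, each consisting of at most $t$ steps of the third. The same holds in the other direction. Taking $s=\min(t,\varphi(t))^{1/2}$, the tail of the composition at $t^2$ is $O(1/\varphi(s)+\varphi(t)^{-1/2})$.

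So this tail is $O(1/\varphi_1)$ for a gauge $\varphi_1$ depending only on $\varphi$, which can be taken to be a power if $\varphi$ is one. Iterating gives gauges $\varphi_i$ for chains of length at most $2^i$. A diagonal argument gives a gauge $\psi$ with $\psi=O(\varphi_i)$ for all $i$.
\end{proof}

\paragraph{Kakutani equivalence.}
We use the following results of \cite{ORW}. Even Kakutani equivalence is an equivalence relation. Loose Bernoullicity is preserved by Kakutani equivalence, and holds for odometers and Bernoulli shifts. Any two loosely Bernoulli systems of zero entropy are evenly Kakutani equivalent. The next lemma is a normalized form of a result of Katok \cite{Kat}.

\begin{lemma}\label{factor}
Let $T$ be a system and $0<\alpha<1$. There is an ergodic extension $T'$ of $Z$ such that $T'_A$ is evenly Kakutani equivalent to $T$ for every set $A$ of measure $\alpha$.
\end{lemma}

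\begin{proof}[Proof of Lemma~\ref{factor}]
We first find a set $Y$ such that $T_Y$ factors onto $Z$. Start with $Y_0=X$, cut into singletons. Suppose that the orbits of $T_{Y_k}$ are cut into intervals of length $2^k$. Group these intervals into finite runs of at least $2^{k+2}$ intervals. Discard the last interval of each odd run, and merge the others in consecutive pairs. This defines $Y_{k+1}$, with $\mu(Y_k\setminus Y_{k+1})\le2^{-k-2}$. The set $Y=\bigcap Y_k$ has measure $\beta>0$. Only whole intervals are discarded, so the positions of a point in its intervals define a factor map $\pi$ from $T_Y$ to $Z$.

Choose $E\subseteq\Z_2$ of measure $\alpha\beta$. Since $Z_E$ and $Z$ are evenly Kakutani equivalent, there are $C\subseteq\Z_2$ and $D\subseteq E$ with $Z_C\cong Z_D$ and $m(D)=\alpha\beta\, m(C)$. Then $T_{\pi^{-1}C}$ is an extension of $Z_D$. Let $T'$ be the tower over $T_{\pi^{-1}C}$ whose roof is the lift of the return time of $Z$ to $D$. It is an ergodic extension of $Z$. Its base $D'$ has measure $m(D)=\alpha\,\mu(\pi^{-1}C)$.

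Let $A$ have measure $\alpha$. By ergodicity, a subset $D''\subseteq D'$ of some measure $\eta>0$ is sent into $A$ by a power of $T'$. So $T'_A$ induces a copy of $T'_{D''}$ on a set of relative measure $\eta/\alpha$. The system $T$ also induces a copy of $T'_{D''}$ on a set of measure $\eta/\alpha$.
\end{proof}

\section{An obstruction to quantitative orbit equivalence}\label{obstruction}

\subsection{Descents and cosy systems}

Let $R$ be a system on $(X,\mu)$ and $\bn=(n_k)_{k\ge1}$ a sequence of positive integers. The \emph{$k$-th window} at $x$ is $F_k(x):=\{x,Rx,\dots,R^{n_k-1}x\}$.

\begin{definition}
A \textbf{descent} from level $K$ to level $K'<K$ is a sequence of random pairs $(x_k,y_k)_{K'\le k\le K}$ in $X\times X$ such that:
\begin{itemize}
\item $x_K$ and $y_K$ are independent with law $\mu$;
\item conditionally on $\mathcal G_k:=\sigma((x_i,y_i):i\ge k)$, the point $x_{k-1}$ is uniform in $F_k(x_k)$ and the point $y_{k-1}$ is uniform in $F_k(y_k)$.
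\end{itemize}
The passage from level $k$ to level $k-1$ is \textbf{step $k$}. The system $R$ is \textbf{$\bn$-cosy} if, for every $K'$, every measurable $\lambda$ with finitely many values and every $\eta>0$, some descent to level $K'$ satisfies $\PP(\lambda(x_{K'})\ne\lambda(y_{K'}))<\eta$.
\end{definition}

The two jumps in a step may be coupled arbitrarily. Every $x_k$ and every $y_k$ has law $\mu$. A descent can be prolonged to start from any higher level, by letting the two points move independently until level $K$. This does not change the law of the final pair.

For a finite partition $Q$, the \emph{$N$-name} of $x$ is $(Q(R^ix))_{0\le i<N}$. Consider the total variation distance between the empirical law of the $N$-names of $x,\dots,R^{n-1}x$ and the law of the $N$-name under $\mu$. Let $e(R,Q,N,n)$ be its integral over $x$. By the ergodic theorem, it tends to $0$ as $n\to+\infty$.

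\begin{lemma}\label{criterion}
Let $(Q_i)$ be an increasing sequence of finite partitions generating the $\sigma$-algebra. Suppose that
\begin{equation}\label{crit}
\forall i\ge1,\ \exists K>i,\qquad e(R,Q_i,n_1+\dots+n_{K-1},n_K)<1/i .
\end{equation}
Then $R$ is $\bn$-cosy. In particular, every odometer is $\bn$-cosy whenever $n_k\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{criterion}]
Choose $i\ge K'$ such that $2/i<\eta/2$ and $\lambda$ agrees with a $Q_i$-measurable function outside a set of measure less than $\eta/4$. Take $K$ as in \eqref{crit} and put $N=n_1+\dots+n_{K-1}$. At step $K$, use a maximal coupling of the two empirical laws of $N$-names. Then $x_{K-1}$ and $y_{K-1}$ have the same $N$-name with probability at least $1-2/i$.

At each later step, apply the same uniformly chosen power of $R$ to both points. These exponents add up to less than $N$. So $x_{K'}$ and $y_{K'}$ lie in the same atom of $Q_i$ with probability at least $1-2/i$, which proves the first claim.

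For an odometer, let $Q_i$ be its $i$-th tower, of height $H_i$. Names are determined by levels, so $e(R,Q_i,N,n)\le H_i/n$ for every $N$.
\end{proof}

\subsection{Separating sets}

\begin{definition}
A \textbf{layered set} is a set $A\subseteq\Z_2$ of positive measure, together with:
\begin{itemize}
\item powers of two $h_0\le\ell_1\le h_1\le\ell_2\le h_2\le\cdots$;
\item integers $0=k_0<k_1<\cdots$;
\item functions $s_j$ on $\Z_2$ with finitely many values, called \textbf{signatures}, such that $s_j$ is constant on $h_{k_j}$-segments and $\max_a m(s_j=a)\to0$.
\end{itemize}
The steps $k$ with $k_{j-1}<k\le k_j$ form \textbf{stage $j$}.
\end{definition}

Let $T$ be an ergodic extension of $Z$, and let $S=T_A$ act on $(A,\mu)$, with $\mu$ normalized. The non-empty traces on $A$ of the $h_k$-segments are called \emph{$k$-blocks}. Those of the $\ell_k$-segments are called \emph{$k$-cells}. Blocks and cells are intervals of $S$-orbits. A $k$-block is a union of $k$-cells, and a $k$-cell is a union of $(k-1)$-blocks.

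Let $R$ be a system on $(A,\mu)$ with the same orbits as $S$. Denote by $F_k^\circ(x)$ the union of the $k$-cells contained both in the $R$-window $F_k(x)$ and in the $k$-block of $x$. Step $k$ of a descent for $R$ is \emph{clean} if $x_{k-1}\in F_k^\circ(x_k)$ and $y_{k-1}\in F_k^\circ(y_k)$.

Given a function $\lambda$ with finitely many values, put
\[
p_x(a):=|F_k^\circ(x)\cap\{\lambda=a\}|/n_k .
\]
Then $\sum_ap_x(a)\le1$. Whatever the coupling,
\begin{equation}\label{overlap}
\PP\big(\text{step $k$ is clean and }\lambda(x_{k-1})=\lambda(y_{k-1})=a\mid\mathcal G_k\big)\le\min\big(p_{x_k}(a),p_{y_k}(a)\big).
\end{equation}

The next lemma is the only place where the cocycles enter. For a gauge $\varphi$ and $t\geq1$, set
\[
\rho(t):=1/\varphi(\sqrt t)+1/\sqrt t .
\]

\begin{lemma}\label{clean}
Suppose that the tail of the pair $(R,S)$ is $O(1/\varphi)$. There is a constant $C$ such that, in every descent, step $k$ fails to be clean with probability at most $C(\ell_k\rho(n_k)+n_k\rho(h_k))$.
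\end{lemma}

\begin{proof}[Proof of Lemma~\ref{clean}]
By symmetry it suffices to consider the first coordinate. The last points of the $k$-blocks form a set of measure at most $1/(m(A)h_k)$. If $|c_R(z)|\le t$ and $Rz$ is outside the $k$-block of $z$, then one of the points $S^iz$ with $-t\le i<t$ is such a last point. Hence $x_{k-1}$ is outside the $k$-block of $x_k$ with probability at most
\[
n_k\Big(\tau(t)+\frac{2t}{m(A)h_k}\Big).
\]
We take $t=\sqrt{h_k}$.

Now write $x_{k-1}=R^ux_k$. The point $x_{k-1}$ has law $\mu$, and $u$ is uniform in $\{0,\dots,n_k-1\}$. Let $t'=\lfloor\sqrt{n_k}\rfloor$. With probability at least $1-2\ell_k\tau(\sqrt{n_k})$, we have $|c_S(S^ix_{k-1})|\le t'$ for $-\ell_k\le i<\ell_k$. In that case the cell of $x_{k-1}$ lies in $\{R^ix_{k-1}:|i|\le\ell_kt'\}$. This set lies in $F_k(x_k)$ if $\ell_kt'\le u<n_k-\ell_kt'$, a condition which fails with probability at most $2\ell_k/\sqrt{n_k}$. Adding the three bounds gives the lemma.
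\end{proof}

\begin{definition}\label{defsep}
A layered set is \textbf{separating} if there is a summable sequence $(\gamma_j)$ with the following property. For all $T$, $R$ and $\bn$ as above, and every descent containing stage $j$, the probability that
\[
\text{stage $j$ is clean},\qquad s_j(x_{k_j})\ne s_j(y_{k_j})\qquad\text{and}\qquad s_{j-1}(x_{k_{j-1}})=s_{j-1}(y_{k_{j-1}})
\]
is at most $\gamma_j$. Here a stage is clean if all its steps are.
\end{definition}

\begin{proposition}\label{obstr}
Let $A$ be a separating layered set and $T$ an ergodic extension of $Z$. Suppose that
\begin{equation}\label{scales}
\sum_k\big(\ell_k\rho(n_k)+n_k\rho(h_k)\big)<+\infty .
\end{equation}
Then no $\bn$-cosy system is $\varphi$-close to $T_A$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{obstr}]
Suppose that $R$ is $\bn$-cosy and has the same orbits as $T_A$, with tail $O(1/\varphi)$. Choose $i$ so large that the numbers $\gamma_j$ for $j>i$, together with the bounds of Lemma~\ref{clean} for $k>k_i$, add up to less than $1/4$. By cosiness, some descent to level $k_i$ ends with equal values of $s_i$ with probability greater than $3/4$. Prolong it so that it starts at a level $k_J$ with $\max_a\mu(s_J=a)<1/4$.

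If the final values of $s_i$ are equal, then one of three things happens:
\begin{itemize}
\item the initial values of $s_J$ are equal;
\item some step is not clean;
\item the event of Definition~\ref{defsep} occurs for some $i<j\le J$.
\end{itemize}
The first has probability less than $1/4$, since $x_{k_J}$ and $y_{k_J}$ are independent. The other two together have probability less than $1/4$. This is a contradiction.
\end{proof}

\section{Splitting every Kakutani class}\label{secA}

\subsection{The construction}

\paragraph{Overview of the construction.}
At each stage we delete a small proportion of the odometer. The deletion gives a tiny bias to each of a long list of binary digits, in directions prescribed by the signature. The biases nearly cancel, so little has to be deleted. A descent, however, has to choose the digits one at a time, and it pays for each bias separately.

\paragraph{A set in a product space.}
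For $j\ge1$, put
\[
w_j=2^{3j},\qquad D_j=2^{4j},\qquad r_j=2^{5j}.
\]
Let $U_j$ be a set with $2^{r_j}$ elements, and let $\Omega_j=U_j\times\{\pm1\}^{r_j}$. We drop the index $j$ when it is fixed.

\begin{lemma}\label{code}
There are maps $\sigma_s\colon U_j\to\{\pm1\}^{r_j}$, indexed by $s\in\Omega_{j+1}$, with the following property. If $s\ne s'$, the proportion of $u\in U_j$ for which $\sigma_s(u)$ and $\sigma_{s'}(u)$ differ in fewer than $r_j/4$ places is at most $2^{-j}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{code}]
Choose all signs independently and uniformly. By Hoeffding's inequality, a given $u$ is exceptional for a given pair $s\ne s'$ with probability at most $e^{-r/8}$. So the pair violates the conclusion with probability at most
\[
2^{|U|}\exp(-2^{-j}|U|r/8)\le(2e^{-2})^{|U|}\le e^{-|U|}.
\]
There are at most $|\Omega_{j+1}|^2=2^{128r}$ pairs, and $2^{128r}e^{-2^r}<1$ because $r\ge32$.
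\end{proof}

Set $k_j-k_{j-1}=r_j+2$. Consider independent uniform coordinates $(\xi_k)_{k\ge1}$, where those of stage $j$ are, by \emph{decreasing} index,
\[
u\in U_j,\qquad b_1,\dots,b_r\in\{\pm1\},\qquad t\in\{0,\dots,D-1\}.
\]
The coordinate $\xi_k$ takes $q_k$ values, where $q_k$ is a power of $2$. Define the signature $s_{j-1}:=(u,b_1,\dots,b_r)\in\Omega_j$.

Given $s\in\Omega_{j+1}$ and $u$, let $W^s_0=0,W^s_1,\dots,W^s_r$ be the walk with increments $\sigma_s(u)_i\,b_i$, stopped when it reaches $\pm w$. It is a martingale with values in $[-w,w]$. Define
\[
A_j:=\{t<D-w+W_r^{s_j}\},\qquad A:=\bigcap_{j\ge1}A_j .
\]
The set $A_j$ depends only on the coordinates of stages $j$ and $j+1$. Given all coordinates above $k_j$, it has probability $1-w/D=1-2^{-j}$. By induction, given these coordinates, $A_1\cap\dots\cap A_j$ has constant probability $\prod_{i\le j}(1-2^{-i})$. In particular $A$ has probability
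\[
\alpha:=\prod_{j\ge1}(1-2^{-j})>0 .
\]

\paragraph{Placing the set in the odometer.}
Fix a gauge $\varphi$. From a sequence $\bn$, define $h_0=1$ and $\ell_k=q_kh_{k-1}$, and let $h_k$ be the least power of $2$ with $h_k\ge\ell_k$ and $n_k\rho(h_k)\le2^{-k}$. Call $\bn$ \emph{admissible} if $\ell_k\rho(n_k)\le2^{-k}$ for every $k$. Admissible sequences satisfy \eqref{scales}.

Once $n_1,\dots,n_{k-1}$ are chosen, every large enough $n_k$ is allowed. So the admissible sequences form a non-empty closed subset $\mathcal N$ of $\N^{\N}$ without isolated points.

For $\bn\in\mathcal N$, realize the coordinates on $\Z_2$ by
\[
\xi_k(z):=\lfloor z/h_{k-1}\rfloor\bmod q_k .
\]
They use disjoint groups of binary digits, so they are independent and uniform. The set $A$ becomes a layered set $A(\bn)\subseteq\Z_2$ of measure $\alpha$.

\subsection{The set is separating}

\begin{lemma}\label{sepA}
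For every $\bn\in\mathcal N$, the layered set $A(\bn)$ is separating, with $\gamma_j=9\cdot2^{-j}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sepA}]
The coordinates above $k$ are constant on each $k$-block, and $(\xi_1,\dots,\xi_k)$ is exactly equidistributed on each $\ell_k$-segment. So the distribution of $\xi_k$ in a $k$-cell is its conditional law given $A$ and the higher coordinates.

We compute these laws in stage $j$, when $s_j=s$. The earlier stages contribute a constant factor, and the later ones are decided by the coordinates above $k_j$. By the martingale property, $A_j$ has probability $(D-w+W_i^s)/D$ given $s,u,b_1,\dots,b_i$. Hence $u$ is uniform, and the conditional law of $b_i$ is
\[
\kappa_s(b_i\mid u,b_1,\dots,b_{i-1})=\frac{D-w+W^s_i}{2\,(D-w+W^s_{i-1})}.
\]
If the denominator vanishes, the prefix has probability zero and we set $\kappa_s=1/2$. Since $F_k^\circ(x)$ is a union of cells in the $k$-block of $x$, the numbers $p_x(a)$ for $\lambda=\xi_k$ are at most these conditional probabilities.

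Condition on $\mathcal G_{k_j}$, with signatures $s\ne s'$. A clean step $k$ does not alter the coordinates above $k$. Applying \eqref{overlap} successively, the probability that the stage is clean and that both points end with $s_{j-1}=(u,b)$ is at most
\[
\Pi(u,b):=\frac1{|U|}\prod_{i=1}^r\min\big(\kappa_s(b_i\mid u,b_{<i}),\,\kappa_{s'}(b_i\mid u,b_{<i})\big).
\]
We split the sum of $\Pi(u,b)$ into three parts.

\emph{Exceptional $u$.} The elements $u$ which are exceptional in Lemma~\ref{code} contribute at most $2^{-j}$.

\emph{Stopped walks.} By telescoping, $\prod_i\kappa_s(b_i\mid u,b_{<i})\le2^{-r}D/(D-w)\le2\cdot2^{-r}$. By Kolmogorov's inequality, the proportion of $b$ for which $W^s$ reaches $\pm w$ is at most $r/w^2=2^{-j}$. The same holds for $s'$. So the pairs $(u,b)$ for which either walk reaches $\pm w$ contribute at most $4\cdot2^{-j}$.

\emph{The remaining terms.} Suppose that $\sigma_s(u)_i\ne\sigma_{s'}(u)_i$ and that neither walk has stopped by time $i-1$. The value $b_i=\sigma_s(u)_i$ has probability at least $\frac12+\frac1{2D}$ under $\kappa_s$, and at most $\frac12-\frac1{2D}$ under $\kappa_{s'}$. So the sum over $b_i$ of the minimum is at most $1-1/D$. At any other index it is at most $1$. For non-exceptional $u$, summing successively over $b_r,\dots,b_1$ shows that the remaining terms contribute at most
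\[
(1-1/D)^{r/4}\le\exp(-2^j/4)\le4\cdot2^{-j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}

\begin{proof}[Proof of Theorem~\ref{thA}]
By Lemma~\ref{chains}, it suffices to prove the statement for the relation of $\varphi$-closeness, with an arbitrary gauge $\varphi$. Take $T'$ from Lemma~\ref{factor}, and put $S_{\bn}:=T'_{A(\bn)}$ for $\bn\in\mathcal N$. Every $S_{\bn}$ is evenly Kakutani equivalent to $T$. By Lemma~\ref{sepA} and Proposition~\ref{obstr},
\begin{equation}\label{defeat}
S_{\bn}\text{ is not $\varphi$-close to any $\bn$-cosy system.}
\end{equation}

Fix a system $R$ with generating partitions $(Q_i)$. For each $i$, the condition on $\bn$ in \eqref{crit} is open. It is also dense, because $n_K$ can be taken arbitrarily large after the earlier terms are fixed. Hence \eqref{crit} holds for a comeagre set of $\bn\in\mathcal N$. Let $G$ be a comeagre set on which it holds for every $R\in\mathcal R$.

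Now fix increasing generating partitions $(Q_i)$ on the space of $T'$, and restrict them to each $A(\bn')$. Let $\mathcal M$ be the set of $(\bn,\bn')\in\mathcal N^2$ such that $S_{\bn'}$ satisfies \eqref{crit} for the sequence $\bn$.

The map $\bn'\mapsto A(\bn')$ is continuous for the distance $m(\cdot\,\triangle\,\cdot)$. Indeed, $A_1\cap\dots\cap A_J$ depends on finitely many terms of $\bn'$, and it differs from $A(\bn')$ by a set of measure at most $2^{-J}$. A fixed number of returns to a set is stable in measure under small perturbations of that set. So $e(S_{\bn'},Q_i,N,n)$ is continuous in $\bn'$ for fixed $i,N,n$. Therefore $\mathcal M$ is a $G_\delta$ set. It is dense, since for each $\bn'$ it contains $(\bn,\bn')$ for a dense set of $\bn$.

Mycielski's theorem \cite[Theorem~19.1]{Kec} states that a comeagre subset of the square of a non-empty perfect Polish space contains all pairs of distinct points of some Cantor set. Apply it to $\mathcal M\cap(G\times G)$, and call the Cantor set $\mathcal K$. For distinct $\bn,\bn'\in\mathcal K$, the system $S_{\bn'}$ and all members of $\mathcal R$ are $\bn$-cosy by Lemma~\ref{criterion}. By \eqref{defeat}, the family $(S_{\bn})_{\bn\in\mathcal K}$ has the required properties.
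\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Any two rank-one systems are $\mathrm L^{1/2}$ orbit equivalent \cite[Theorem~A]{CP}. So the first claim follows from the last sentence of Theorem~\ref{thA}, applied with $T=Z$, $\mathcal R=\{Z\}$ and the gauge $\min(\varphi(t),\sqrt t)$. For the second claim, let $T$ be the Bernoulli shift and $\mathcal R=\{T\}$.
\end{proof}

\section{From a rate to an orbit equivalence}\label{secC}

In this section $T$ is a system on $(X,\mu)$ and $\mu(A)=\mu(B)>0$. We write $f=\one_A-\one_B$ and $\varepsilon=\varepsilon_{A,B}$. We prove a statement for general gauges, and then choose the scales.

\begin{proposition}\label{positive}
Let $(n_k)_{k\ge1}$ be positive integers such that $n_{k+1}\ge5n_k$ and
\[
\sum_k\Big(\varepsilon(n_k)+\frac{n_k}{n_{k+1}}\Big)<+\infty .
\]
There is an orbit equivalence between $T_A$ and $T_B$ which is $\varphi$-integrable for every subadditive gauge $\varphi$ with $\sum_k\varphi(n_{k+1})/n_k<+\infty$.
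\end{proposition}

\subsection{The construction}

\paragraph{Overview of the construction.}
Colour the points of $A$ red and those of $B$ blue, a point of $A\cap B$ counting once in each colour. We match red points with blue points inside nested intervals. Each interval passes its surplus to the next level. To keep the cocycles small, this surplus must consist of consecutive points of one colour. We therefore set it aside in advance, in a reservoir which the lower levels do not touch.

\paragraph{Nested intervals.}
Cut the $T$-orbits into \emph{$k$-intervals}, of lengths in $[n_k,5n_k]$, so that each $(k+1)$-interval is a union of $k$-intervals, called its \emph{children}. To do so, cut with lengths in $[2n_{k+1},4n_{k+1}]$ and move each cut to the left until it meets a cut of level $k$.

Let $I_k(x)$ be the $k$-interval of $x$. Put $d(I)=\sum_{x\in I}f(x)$ and
\[
d_k:=\int\frac{|d(I_k(x))|}{|I_k(x)|}\,\mathrm d\mu(x).
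\]
Replacing $f$ by its ergodic average of length $n$ changes its sum over an interval by at most $2n$. So $d_k\le\varepsilon(n_{k-1})+2n_{k-1}/n_k$ for $k\ge2$, and $\sum_kd_k<+\infty$.

\paragraph{Reservoirs.}
The \emph{surplus} $E(I)$ consists of the last $|d(I)|$ points of the majority colour in $I$. If $I$ has level $1$, its \emph{reservoir} is $\Res(I)=I$. Otherwise $\Res(I)$ is the smallest terminal union of children containing $E(I)$, and it is empty if $d(I)=0$.

For $I$ of level $k\ge2$, the reservoir has at most $|d(I)|+5n_{k-1}$ points of the majority colour. The number of its points of the other colour exceeds this by at most $\sum_J|d(J)|$, where $J$ runs over the children. Thus
\[
\mu\{x\in A\cup B:x\in\Res(I_k(x))\}\le2d_k+10\,n_{k-1}/n_k+d_{k-1}.
\]
This is summable. By the Borel--Cantelli lemma, almost every coloured point lies in only finitely many reservoirs.

Call an interval \emph{active} if it is not contained in the reservoir of an interval of higher level. The parent of an active interval is active. A child of an active interval $I$ is active exactly when it lies outside $\Res(I)$. Each coloured point lies in the reservoir of exactly one active interval, namely the highest interval whose reservoir contains it.

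\paragraph{The matching.}
The \emph{pool} of an active interval $I$ consists of the coloured points of $\Res(I)$ other than those of $E(I)$, together with the surpluses of the active children of $I$. The pools partition the red points and the blue points. Each pool has equally many points of both colours, since the difference is
\[
d(\Res(I))-d(I)+\sum_{J\text{ active child}}d(J)=0 .
\]
Match the red and blue points of each pool in increasing order. This defines a measurable bijection $\theta\colon A\to B$ which moves points along $T$-orbits. It therefore preserves $\mu$ and maps $T_A$-orbits onto $T_B$-orbits.

\subsection{Control of the cocycles and proof of Theorem~\ref{thC}}

\begin{proof}[Proof of Proposition~\ref{positive}]
Call \emph{run} a set of consecutive points of one colour. If an active interval has $N$ children, its pool consists of at most $N+1$ red runs and at most $N+1$ blue runs. At level $1$ there is at most one run of each colour. So the red points of the pool split into at most $2N+1$ \emph{pieces}, each of which is a run mapped increasingly onto a blue run.

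Let $V_k\subseteq A$ be the set of endpoints of the pieces of level $k$. Since $N\le5n_k/n_{k-1}$, we have $\mu(V_k)=O(1/n_{k-1})$.

Define $c$ by $\theta T_Ax=T_B^{c(x)}\theta x$. If $x$ is not the last point of its piece, then $c(x)=1$. Otherwise $x\in V_k$ and $T_Ax\in V_{k'}$ for some $k$ and $k'$. The distance between two blue points along $T_B$ is at most their distance along $T$. Hence
\[
|c(x)|\le5n_k+r_A(x)+5n_{k'},
\]
where $r_A$ is the return time to $A$. By subadditivity and Kac's formula $\int_Ar_A\,\mathrm d\mu=1$,
\[
\int_A\varphi(|c|)\,\mathrm d\mu\le2\varphi(1)+10\sum_k\varphi(n_k)\mu(V_k)<+\infty .
\]
Exchanging the colours gives the same conclusion for the other cocycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By the triangle inequality, $\varepsilon(2^a)$ is non-increasing in $a$. Choose powers of two $w_i\to+\infty$ with $w_i\le2^{i/2}$ and $\sum_iw_i\,\varepsilon(2^{2^i})<+\infty$. Let $a_1<a_2<\cdots$ list the integers
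\[
2^i(1+l/w_i),\qquad i\ge4,\quad0\le l<w_i,
\]
and set $n_k=2^{a_k}$.

Then $\sum_k\varepsilon(n_k)<+\infty$. The gaps between the exponents in $[2^i,2^{i+1}]$ are at least $2^{i/2}$. So $n_{k+1}\ge16n_k$, and $\sum_kn_k/n_{k+1}\le\sum_iw_i2^{-2^{i/2}}<+\infty$. Finally $a_{k+1}/a_k\to1$, so $\sum_kn_{k+1}^p/n_k<+\infty$ for every $p<1$. Proposition~\ref{positive} now gives the theorem.
\end{proof}

\section{Sharpness of the rate}\label{secD}

Let $\varepsilon$ be as in Theorem~\ref{thD}. We may assume $\varepsilon(t)\to0$, by replacing it with $\min(\varepsilon(t),1/\log\log t)$. The series still diverges, by Cauchy's condensation test.

\subsection{The construction}

\paragraph{Overview of the construction.}
We label the segments with Reed--Solomon codewords, so that two points whose labels disagree at one level are unlikely to agree at the next. To finish a stage with equal labels, they must therefore agree at all its levels. We then make the lengths of the blocks depend slightly on the signature. If two families of blocks differ in length by a proportion $\delta$, windows of equal size hold different numbers of them, and a proportion comparable to $\delta$ of the agreement is lost. The divergence of the series makes these losses add up.

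Set $h_0=8$. We describe stage $j\ge1$, assuming that $k_{j-1}$ and $h_*:=h_{k_{j-1}}\ge8^j$ are known. Put $N=4^j$. The signature $s_j$ will be defined at the next stage, but its range is fixed in advance as $\Sigma_j:=(\F_{8^{j+1}})^2$.

\paragraph{Choice of the parameters.}
Start with $q_{k_{j-1}}=8^j$, and provisionally define, for all $k\ge k_{j-1}$,
\[
h_{k+1}=h_k^N,\qquad q_{k+1}=\min\big(q_k^{2N},\,h_{k+1}^{N-1}\big),\qquad v_k=\min(q_k,h_k).
\]
These are powers of $2$. We have $q_k\le h_{k+1}/h_k$ and $v_k\ge8^j2^{k-k_{j-1}}$. The ratio $\log q_k/\log h_k$ doubles until it reaches $N-1$, so $q_k=h_{k+1}/h_k$ for all large $k$.

Let $\delta_k$ be the largest power of $1/8$ not exceeding $\varepsilon(h_k^2)$. Then $\delta_k$ is non-increasing, tends to $0$, and is at least $1/(16\log h_k)$. Moreover $\sum_k\delta_k=+\infty$, because the divergent non-increasing series $\sum_i\varepsilon(2^{2^i})$ still diverges along any arithmetic progression.

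We can therefore choose disjoint finite intervals of levels $(J_s)_{s\in\Sigma_j}$ such that:
\begin{enumerate}
\item[(a)] $\sum_{k\in J_s}\delta_k\ge10j$ for each $s$;
\item[(b)] at each level $k$ of these intervals, $q_k=h_{k+1}/h_k$ and $h_*/h_k\le\delta_k/8$;
\item[(c)] the values of $\delta_k$ on these intervals are at most $1/8$ and smaller than all those used at earlier stages, and no value is taken on two different intervals.
\end{enumerate}
Let $k_j$ be one more than the largest level in these intervals. We keep $h_k$ for $k\le k_j$ and the other parameters for $k<k_j$, and discard the remaining provisional values. For $k_{j-1}\le k<k_j$, set
\[
\ell_{k+1}=v_kh_k,\qquad n_{k+1}=h_k^{2^j}.
\]

\paragraph{Labels.}
For $k_{j-1}\le k<k_j$, we give each $h_k$-segment a label $\lambda_k\in(\F_{q_k})^2$, by downward induction. Identify $\F_{q_k}$ with $\{0,\dots,q_k-1\}$ as a set.

Each $h_{k+1}$-segment carries a polynomial $P$ of degree less than $4N$ over $\F_{q_k}$. If $k+1=k_j$, it is the zero polynomial. Otherwise it is a fixed injective function of the label $\lambda_{k+1}$, which is possible since $q_{k+1}^2\le q_k^{4N}$. The $t$-th subsegment of length $h_k$ receives the label $(\bar t,P(\bar t))$, where $\bar t=t\bmod q_k$. Two facts follow:
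\begin{itemize}
\item the $v_k$ subsegments of an $\ell_{k+1}$-segment have distinct labels;
\item if $k+1<k_j$, two $h_{k+1}$-segments with different labels have fewer than $4N$ labels $\lambda_k$ in common.
\end{itemize}
Put $s_{j-1}:=\lambda_{k_{j-1}}\in\Sigma_{j-1}$. Its first coordinate is uniform, so $m(s_{j-1}=a)\le8^{-j}$ for all $a$.

\paragraph{Deletions.}
Let $\Delta_j$ be the set of values of $\delta_k$ on $\bigcup_sJ_s$. For $\delta\in\Delta_j$, let $k(\delta)$ be the last level of this union where $\delta_k=\delta$. Define
\[
E_\delta:=\Big\{z:\lfloor z/h_*\rfloor\equiv\tfrac1{2\delta}\bmod\tfrac1\delta\Big\},\qquad E_\delta[g]:=\{z\in E_\delta:\lfloor z/g\rfloor\text{ is odd}\},
\]
where $g\ge h_*/\delta$ is a power of $2$. The set $E_\delta$ is a union of $h_*$-segments, with density $\delta$ and period $h_*/\delta$. The sets $E_\delta$ are pairwise disjoint, as they prescribe different $2$-adic valuations of $\lfloor z/h_*\rfloor$. For the same reason:
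\begin{equation}\label{sparse}
\begin{gathered}
\text{in a segment of length $h\ge h_*$, the sets $E_\delta$ with period greater than $h$}\\
\text{together cover at most one $h_*$-segment.}
\end{gathered}
\end{equation}

Let $B_j$ be the complement of $\bigcup_{\delta\in\Delta_j}E_\delta[h_*/\delta]$. On an $h_{k_j}$-segment with signature $s_j=s$, let $A_j$ be the complement of $\bigcup_{\delta\in\Delta_j}E_\delta[g_\delta(s)]$, where
\[
g_\delta(s):=\begin{cases}h_{k(\delta)}&\text{if }k(\delta)\in J_s,\\ h_*/\delta&\text{otherwise.}\end{cases}
\]
Both $A_j$ and $B_j$ occupy the proportion $1-\frac12\sum_{\delta\in\Delta_j}\delta$ of every $h_{k_j}$-segment. Finally, set
\[
A:=\bigcap_jA_j,\qquad B:=\bigcap_jB_j .
\]

By induction, $A_1\cap\dots\cap A_j$ and $B_1\cap\dots\cap B_j$ have the same number $H_j$ of points in every $h_{k_j}$-segment (with $H_0=h_0$). By (c), the sum of all the $\delta$'s over all stages is at most $1/7$. So $m(A)=m(B)>0$, and $A$ is a layered set.

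\subsection{Properties of this construction}

\begin{lemma}\label{rate}
We have $\varepsilon_{A,B}(n)=O(\varepsilon(n))$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{rate}]
By telescoping, $\one_A-\one_B=\sum_j\sum_{\delta\in\Delta_j}f_\delta$ in $\mathrm L^1$, where
\[
f_\delta:=\Big(\prod_{i<j}\one_{A_i}\Big)\big(\one_{E_\delta[h_*/\delta]}-\one_{E_\delta[g_\delta(s_j)]}\big)\Big(\prod_{i>j}\one_{B_i}\Big).
\]
We have $\|f_\delta\|_1\le\delta$. The first factor has the same sum on every $h_*$-segment. The last factor and $s_j$ are constant on $h_{k_j}$-segments. The two sets in the middle factor contain equally many $h_*$-segments in each $2h_{k(\delta)}$-segment. So $f_\delta$ has sum zero on each $2h_{k(\delta)}$-segment.

In a sum of $f_\delta$ over an orbit interval, only the two such segments containing the endpoints can contribute. Hence its ergodic average of length $n$ has norm at most $\delta\min(1,4h_{k(\delta)}/n)$.

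If $h_{k(\delta)}^2\ge n$, then $\delta\le\varepsilon(h_{k(\delta)}^2)\le\varepsilon(n)$. These $\delta$'s are distinct powers of $1/8$, so they add up to at most $\frac87\varepsilon(n)$. The other terms contribute at most $\frac47n^{-1/2}$, which is $O(\varepsilon(n))$.
\end{proof}

\begin{lemma}\label{sepD}
The layered set $A$ is separating, with $\gamma_j=16\cdot2^{-j}+e^{-j}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sepD}]
Fix the stage $j$. An $h_{k_j}$-segment which meets $A$ is contained in $A_i$ for all $i>j$. In such a segment, each $h_*$-segment contained in $A_j$ has exactly $H_{j-1}$ points of $A$, and the others have none. For $k_{j-1}\le k<k_j$, a $k$-block thus has at most $L_k:=H_{j-1}h_k/h_*$ points.

Let $G_k$ be the event $\lambda_k(x_k)=\lambda_k(y_k)$. The event of Definition~\ref{defsep} requires $G_{k_{j-1}}$. So either $G_k$ holds and $G_{k+1}$ fails for some $k_{j-1}\le k<k_j-1$, or $G_k$ holds for all $k_{j-1}\le k<k_j$. We apply \eqref{overlap} to step $k+1$, with $\lambda=\lambda_k$.

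\paragraph{First case: agreement is regained.}
An $\ell_{k+1}$-segment contains at least eight $h_*$-segments. By \eqref{sparse}, the proportion of it outside $A_j$ is at most $\frac17+\frac18<\frac12$. So a $(k+1)$-cell has at least $v_kL_k/2$ points. Each label $\lambda_k$ occupies at most $L_k$ of them, and hence $p_x(a)\le2/v_k$ for all $x$ and $a$.

If $G_{k+1}$ fails, fewer than $4N$ labels are available to both points. The conditional probability that step $k+1$ is clean and $G_k$ holds is then at most $8N/v_k$. Summing over $k$ gives at most $16N/8^j=16\cdot2^{-j}$.

\paragraph{Second case: agreement is never lost.}
Condition on $\mathcal G_{k_j}$, with signatures $s\ne s'$. As long as the steps are clean, both points stay in their $k_j$-blocks. Let $k\in J_s$ and $\delta=\delta_k$. Compare any $h_k$-segment under the signature $s$ with any $h_k$-segment under the signature $s'$. We look at the proportion deleted on account of each $\delta'\in\Delta_j$.
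\begin{itemize}
\item If $\delta'>\delta$, then $k(\delta')<k$. The proportion is $\delta'/2$ in both segments.
\item If $\delta'=\delta$, then $k\le k(\delta)\in J_s$. By (b), the proportion is $0$ or $\delta$ in the first segment, and $\delta/2$ in the second.
\item The values $\delta'<\delta$ together account for at most $\delta/7+h_*/h_k\le\delta/7+\delta/8$ in either segment, by \eqref{sparse} and (b).
\end{itemize}
The sizes $L$ and $L'$ of the two $k$-blocks therefore satisfy
\[
|L-L'|\ge\big(\tfrac12-\tfrac17-\tfrac18\big)\delta L_k\ge\frac\delta5\cdot\frac{L+L'}2 .
\]

By (b), each label $a$ occurs on at most one $k$-block of a given $(k+1)$-block. The set $F^\circ_{k+1}(x)$ is a union of $k$-blocks. So $p:=p_{x_{k+1}}(a)$ is $0$ or $L/n_{k+1}$, and $p':=p_{y_{k+1}}(a)$ is $0$ or $L'/n_{k+1}$, for sizes $L$ and $L'$ as above. In every case,
\[
\min(p,p')=\frac{p+p'}2-\frac{|p-p'|}2\le\Big(1-\frac\delta{10}\Big)\frac{p+p'}2 .
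\]
Summing over $a$, the conditional probability that step $k+1$ is clean and $G_k$ holds is at most $1-\delta_k/10$. By (a), the second case has probability at most
\[
\prod_{k\in J_s}(1-\delta_k/10)\le e^{-j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thD}}

\begin{proof}[Proof of Theorem~\ref{thD}]
The first item is Lemma~\ref{rate}.

The set $B_j$ depends only on the digit $\lfloor z/h_{k_{j-1}}\rfloor\bmod(h_{k_j}/h_{k_{j-1}})$. So $B$ is a product set in these digits, and $Z_B$ is the adding machine on this product. This proves the second item.

For the third, let $0<p\le1$ and $\varphi(t)=t^p$, so that $\rho(t)\le2t^{-p/2}$. If step $k+1$ belongs to stage $j$, then $\ell_{k+1}\le h_k^2$, and
\[
\ell_{k+1}\rho(n_{k+1})+n_{k+1}\rho(h_{k+1})\le2h_k^{\,2-p2^j/2}+2h_k^{\,2^j-p4^j/2}.
\]
For large $j$ this is at most $4/h_k$, so \eqref{scales} holds. Every odometer is $\bn$-cosy by Lemma~\ref{criterion}. By Lemma~\ref{sepD} and Proposition~\ref{obstr}, $Z_A$ is not $t^p$-close to any odometer, for any $p>0$.

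Finally, every rank-one system is $\mathrm L^{1/2}$ orbit equivalent to $Z$ by \cite[Theorem~A]{CP}. If $Z_A$ were $\mathrm L^p$ orbit equivalent to a rank-one system, Lemma~\ref{chains} would make it $t^{p'}$-close to $Z$ for some $p'>0$, which we have just excluded.
\end{proof}

\begin{thebibliography}{CJLMT}

\bibitem[Bel]{Bel} R.~M. Belinskaya, Partitions of Lebesgue space in trajectories defined by ergodic automorphisms, \emph{Funct. Anal. Appl.} 2 (1968).

\bibitem[CJLMT]{CJLMT} A.~Carderi, M.~Joseph, F.~Le~Ma\^itre and R.~Tessera, Belinskaya's theorem is optimal, \emph{Fund. Math.} 263 (2023).

\bibitem[Cor1]{Cor1} C.~Correia, Rank-one systems, flexible classes and Shannon orbit equivalence, arXiv:2407.06997.

\bibitem[Cor2]{Cor2} C.~Correia, Odomutants and flexibility results for quantitative orbit equivalence, arXiv:2504.02021.

\bibitem[CP]{CP} C.~Correia and S.~Petrakos, Quantitative orbit equivalence for rank-one systems, arXiv:2609.24820.

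\bibitem[DKLMT]{DKLMT} T.~Delabie, J.~Koivisto, F.~Le~Ma\^itre and R.~Tessera, Quantitative measure equivalence between amenable groups, \emph{Ann. H. Lebesgue} 5 (2022).

\bibitem[DFST]{DFST} L.~Dubins, J.~Feldman, M.~Smorodinsky and B.~Tsirelson, Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion, \emph{Ann. Probab.} 24 (1996), 882--904.

\bibitem[Dye]{Dye} H.~A. Dye, On groups of measure preserving transformations.~I, \emph{Amer. J. Math.} 81 (1959).

\bibitem[ES]{ES} M.~\'Emery and W.~Schachermayer, On Vershik's standardness criterion and Tsirelson's notion of cosiness, \emph{S\'eminaire de Probabilit\'es XXXV}, Springer, 2001.

\bibitem[Fel]{Fel} J.~Feldman, New $K$-automorphisms and a problem of Kakutani, \emph{Israel J. Math.} 24 (1976).

\bibitem[KR]{KR} J.~W. Kammeyer and D.~J. Rudolph, \emph{Restricted orbit equivalence for actions of discrete amenable groups}, Cambridge University Press, 2002.

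\bibitem[Kat]{Kat} A.~B. Katok, Monotone equivalence in ergodic theory, \emph{Math. USSR Izv.} 11 (1977).

\bibitem[Kec]{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[KL]{KL} D.~Kerr and H.~Li, Entropy, virtual Abelianness and Shannon orbit equivalence, \emph{Ergodic Theory Dynam. Systems} 44 (2024).

\bibitem[NP]{NP} P.~Naryshkin and S.~Petrakos, Quantitative orbit equivalence for $\Z$-odometers, arXiv:2510.16749.

\bibitem[ORW]{ORW} D.~S. Ornstein, D.~J. Rudolph and B.~Weiss, Equivalence of measure preserving transformations, \emph{Mem. Amer. Math. Soc.} 37 (1982), no.~262.

\bibitem[Sch]{Sch} W.~Schachermayer, On certain probabilities equivalent to Wiener measure, d'apr\`es Dubins, Feldman, Smorodinsky and Tsirelson, \emph{S\'eminaire de Probabilit\'es XXXIII}, Springer, 1999, 221--239.

\bibitem[Ver]{Ver} A.~M. Vershik, The theory of filtrations of subalgebras, standardness and independence, \emph{Russian Math. Surveys} 72 (2017).

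\end{thebibliography}

\end{document}
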